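\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SN}{{\mathbb N}}
\newcommand{\SR}{{\mathbb R}}
\newcommand{\SZ}{{\mathbb Z}}
\newcommand{\SC}{{\mathbb C}}
\newcommand{\SU}{{\mathbb U}}
\newcommand{\SD}{{\mathbb D}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\eq}[2]{\begin{equation}\label{#1}\begin{split}#2\end{split}\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[A sharp Hal\'asz-type inequality for prime values]{A sharp Hal\'asz-type inequality for the prime values of multiplicative functions which are small on average}
\author{Claude}
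\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be completely multiplicative, with $|f|\le1$ and $\sum_{n\le x}f(n)\ll x/(\log x)^A$. For every $A>1$ we bound the average of $f(p)$ in terms of the squared distance $M$ between $f$ and the functions $\mu(n)n^{it}$, $|t|\le T$. Apart from $1/T$ and a term of Siegel type, the bound is $(M+1)e^{-M}(\log x)^{2-A}$. It is uniform in the conductor and best possible for every size of $M$. For real $f$, we determine the optimal power of $\log x$ as the value of an extremal problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $\SU=\{z\in\SC:|z|\le1\}$. Averages of multiplicative functions $f,g:\SN\to\SU$ are conveniently described by means of the distance
\[
\SD(f,g;y,x)=\Bigg(\sum_{y<p\le x}\frac{1-\Re(f(p)\overline{g(p)})}{p}\Bigg)^{1/2}.
\]
The basic example is Hal\'asz's theorem \cite{Hal}. In its sharp form (see \cite{M78,GS,GHS}), it bounds the mean value of $f$ up to $x$ by $O((m+1)e^{-m}+1/T)$, where $m=\min_{|t|\le T}\SD^2(f(n),n^{it};1,x)$. This converts information about primes into information about integers.

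Koukoulopoulos \cite{K} investigated the passage in the opposite direction. Suppose that $f:\SN\to\SU$ is completely multiplicative and that
\eq{small}{
\bigg|\sum_{n\le x}f(n)\bigg|\le C\,\frac{x(\log Q)^{A-2}}{(\log x)^A}\qquad(x\ge Q),
}
where the parameter $Q\ge3$ plays the part of a conductor. How small is $f(p)$ on average? The obstructions are now the twists of the M\"obius function, so we abbreviate
\[
\SD_t^2(y,x)=\SD^2(f(n),\mu(n)n^{it};y,x)=\sum_{y<p\le x}\frac{1+\Re(f(p)p^{-it})}{p}.
\]
For $A>2$, put $Q_t=Q^{2(1+|t|)^{1/(A-2)}}$ and
\[
N(x;T)=\min_{|t|\le T,\ Q_t\le x}\big\{\log\log Q_t+\SD_t^2(Q_t,x)\big\}.
\]

\begin{theorem}[{\cite[Theorem 1.2(a)]{K}}]\label{old}
If \eqref{small} holds with $C=1$ and $A>2$, then
\[
\frac1x\sum_{p\le x}f(p)\log p\ll_A (N(x;T)-\log\log Q)^2\left(\frac{\log Q}{e^{N(x;T)}}\right)^{B_0}+\frac1T
\]
for $x\ge Q^2$ and $T\ge1$. Here $B_0$ equals $\frac{A-2}{2A-2}$, $\frac{3(A-2)}{2A-2}$ or $\frac{2A}3-2$, according as $A<3$, $3\le A<4$ or $A\ge4$.
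\end{theorem}

Koukoulopoulos and Soundararajan \cite{KS} and Sachpazis \cite{S} later described the prime values of divisor-bounded functions with small partial sums, with error terms that depend on $f$. For the same class, \cite{K26} gives uniform estimates for the logarithmic sums $\sum\Re(f(p))/p$. As far as we know, Theorem \ref{old} is still the best published uniform bound for $\sum_{p\le x}f(p)\log p$.

We prove a sharp form of this bound, valid for all $A>1$. Let
\[
u=\frac{\log x}{\log Q}\qquad\text{and}\qquad M=M(x;T)=\min_{|t|\le T}\SD_t^2(Q,x).
\]
When $A>2$, let $Y_t$ be the least $y\ge Q$ such that
\eq{Yt}{
\left(\frac{\log y}{\log Q}\right)^{A-2}\exp\{\SD_t^2(Q,y)\}\ge1+|t|,
}
so that $Y_t\le Q_t$. Given $c>0$, we set
\[
Z(x;T)=\begin{cases}
0&\text{if}\ 1<A<2,\\
e^{-M}\log(2u)&\text{if}\ A=2,\\[1mm]
\displaystyle\sup_{|t|\le T,\ Y_t\le x}\frac{\exp\{-c\,e^{\SD_t^2(Y_t,x)}\}}{1+|t|}&\text{if}\ A>2.
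\end{cases}
\]

\begin{theorem}\label{main}
Let $A>1$, $C\ge1$ and $Q\ge3$, and let $f:\SN\to\SU$ be a completely multiplicative function satisfying \eqref{small}. If $c=c(A,C)>0$ is small enough, then for all $x\ge Q$ and $T\ge1$ we have
\[
\frac1x\sum_{p\le x}f(p)\log p\ll_{A,C}\frac{M+1}{e^{M}}\left(\frac{\log Q}{\log x}\right)^{A-2}+Z(x;T)+\frac1T .
\]
\end{theorem}

Thus the saving $u^{2-A}$ is multiplied by the full saving of Hal\'asz's theorem. We always have $0\le M\le\log u+O(1)$. Theorem \ref{sharp} below shows that the first term is optimal throughout this range, including the factor $M+1$.

\begin{remark}\label{rk-Z}
Let $A>2$. The term $Z(x;T)$ imitates the contribution of an exceptional zero, and it matters only in extreme cases. Indeed, let $|t|\le T$, $Y_t\le x$ and $R=\log x/\log Y_t$. The minimality of $Y_t$ and the bound $\SD_t^2(Y_t,x)\le2\log R+O(1)$ give
\eq{minimal}{
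\frac1{1+|t|}\ll (u/R)^{2-A}e^{-\SD_t^2(Q,Y_t)}\ll e^{-M}u^{2-A}R^A .
}
So $t$ contributes $O(e^{-M}u^{2-A})$ to $Z(x;T)$, unless $\SD_t^2(Y_t,x)\le\log\log(3R)+O(1)$. For instance, if $\sum_{y<p\le x}\Re(f(p)p^{-it})/p\ge-O(1)$ for all $y\in[Q,x]$ and $|t|\le T$, then the bound of Theorem \ref{main} is $O(u^{1-A}\log(2u)+1/T)$.
\end{remark}

\begin{remark}
When $1<A<2$, the function $(1-A)^{\Omega(n)}$ satisfies \eqref{small} for suitable $C$ and $Q$, and its prime values show no cancellation. This is why that range is left out of \cite{K}. In this example $M=(2-A)\log u+O(1)$. Theorem \ref{main} saves a power of $u$ as soon as $M\ge(2-A+\epsilon)\log u$ with $T=u^\epsilon$.
\end{remark}

Even after the factor $(M+1)e^{-M}$ is discarded, Theorem \ref{main} gives the best possible exponent in Theorem \ref{old}.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{old}, we have
\[
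\frac1x\sum_{p\le x}f(p)\log p\ll_A\left(\frac{\log Q}{e^{N(x;T)}}\right)^{A-2}+\frac1T.
\]
The exponent $A-2$ cannot be increased.
\end{cor}

\begin{proof}
Relation \eqref{M-upper} below shows that $e^{N(x;T)}\ll u\log Q$, so any term that is $O(u^{2-A})$ is acceptable. This covers the first term of Theorem \ref{main}, and the contribution to $Z(x;T)$ of those $t$ with $Q_t>x$. Any other $t$ contributes
\[
\ll\frac{e^{-(A-2)\SD_t^2(Q_t,x)}}{1+|t|}\le\left(\frac{2\log Q}{e^{N(x;T)}}\right)^{A-2}.
\]
For the last claim, take $f(n)=(-1)^{\Omega(n)}n^{i\tau}$ with $\tau\ge2$. By the prime number theorem, \eqref{small} holds with $C=1$ for large $Q$. Let $T=\tau^2$ and $x\to\infty$. The left side tends to $1/|1+i\tau|$ in modulus. Also $\SD_t^2(Q_t,x)\to\infty$ uniformly for $|t|\le T$ with $|t-\tau|\ge1$. Hence $(\log Q)/e^{N(x;T)}\le\tau^{-1/(A-2)}$ for large $x$, and $\tau$ may be arbitrarily large.
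\end{proof}

For real $f$ with $L(1,f)\ne0$, Corollary 1.5 of \cite{K} saves a factor $(\log x)^{B_0-o(1)}$. Here the truth is better than $A-2$, and the critical value of $A$ is $3/2$ instead of $2$. The correct exponent $B(A)$ is the value of an extremal problem, which we state in Section \ref{additional}.

\begin{theorem}\label{real}
Let $A>1$. Consider the completely multiplicative functions $f:\SN\to[-1,1]$ such that $\sum_{n\le x}f(n)\ll x/(\log x)^A$ for $x\ge2$, and $L(1,f)\ne0$.
\begin{enumerate}
\item[(a)] If $B<B(A)$, then every such $f$ satisfies
\eq{real-bound}{
\sum_{p\le x}f(p)\log p\ll_{f,B}\frac{x}{(\log x)^B}\qquad(x\ge2).
}
\item[(b)] If $B>B(A)$, then \eqref{real-bound} fails for some such $f$.
\item[(c)] If $A\le3/2$, then $B(A)=0$. If $A>3/2$ and $\varpi=2/\pi-1/2$, then
\[
\frac{A-3/2}{1+\varpi/(A-10/7)}\le B(A)\le\frac{A-3/2}{1+\varpi/(A-3/4)}.
\]
In particular, $B(A)=A-1-2/\pi+O(1/A)$.
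\end{enumerate}
\end{theorem}

To illustrate, let $A=3$. The exponent in Theorem \ref{old} is $3/4$. It becomes $1$ in Corollary \ref{cor}, a number in $[1.38,1.42]$ in Theorem \ref{real}, and $2-o(1)$ in the last example of Remark \ref{rk-Z}. We do not have a closed formula for $B(A)$.

\subsection{Notation}
We write $L(s,f)=\sum_{n\ge1}f(n)n^{-s}$. The symbols $\mu$, $\Lambda$ and $\Omega$ have their usual meaning, and $P^-(n)$ is the least prime factor of $n$, with $P^-(1)=\infty$. The sign $*$ stands for Dirichlet convolution between arithmetic functions, and for additive convolution between functions or measures on $\SR$. The unit mass at $v$ is $\delta_v$. Implied constants may depend on $A$, on $C$, on fixed cut-off functions and on the order of any derivative involved. Further dependence is pointed out where it occurs.

\subsection{Overview of the method}
Let $F(s)=L(s,f)$. Following \cite{K}, where the idea is traced to \cite[pp.~40--42]{IK}, we expand $(\log F)^{(K)}$ as a polynomial in the ratios $F^{(j)}/F$. In \cite{K} one has $K\le A-1$, so that the derivatives of $F$ stay essentially bounded near $\Re(s)=1$. We take $K$ much larger than $A$, and then the monomials are of two kinds.

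If a monomial contains some $F^{(j)}/F$ with $j\ge A+1$, we estimate the partial sums of its coefficients directly. We apply \eqref{small} to $f\log^j$ and an $L^1$ bound to $\mu f$. This is in the spirit of the use of $\mu*\log^j$ in elementary proofs of the prime number theorem. The $L^1$ bound is the source of the factor $(M+1)e^{-M}$.

All other monomials have many factors. An inequality of Landau--Kolmogorov type shows that each factor is small, except near points where $F$ behaves like a linear polynomial with a nearby root. Near such points we replace $F$ by a Taylor polynomial, whose root produces the term $Z(x;T)$.

\subsection{Outline of the paper}
Section \ref{additional} contains the optimality theorem and the definition of $B(A)$. The estimates for the two kinds of monomials are prepared in Sections \ref{derivatives} and \ref{L1}, and combined in Section \ref{main-proof}. Parts (a) and (c) of Theorem \ref{real} are proved in Section \ref{real-proof}. The extremal examples are constructed in Section \ref{examples}.

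\section{Additional main results}\label{additional}

\begin{theorem}\label{sharp}
For each $A>1$ there is a constant $C=C(A)$ with the following property. Let $6\le M_0\le\log u$, suppose that $\CE:=M_0e^{-M_0}u^{2-A}\le1$, and let $T\ge1/\CE$. For every sufficiently large $Q$, there is a completely multiplicative $f:\SN\to\SU$ satisfying \eqref{small} such that, at $x=Q^u$,
\[
M(x;T)=M_0+O(1)\qquad\text{and}\qquad\bigg|\frac1x\sum_{p\le x}f(p)\log p\bigg|\gg\CE .
\]
If $A\ne2$, then also $Z(x;T)\ll\CE/M_0$. The implied constants depend only on $A$.
\end{theorem}

For $A>2$, the other two terms of Theorem \ref{main} are needed as well. The functions $(-1)^{\Omega(n)}n^{i\tau-\eta}$ with $0\le\eta\le1/4$ satisfy \eqref{small} with $C=1$ and $Q=Q(A,\tau)$. Taking $\eta=0$, $\tau=T+1$ and $x\to\infty$ accounts for the term $1/T$. Next, take $\eta=d/\log x$ with $d\ge1$ fixed. Then $x^{-1}|\sum_{p\le x}f(p)\log p|\to e^{-d}/|1+i\tau|$, while $\exp\{\SD_\tau^2(Y_\tau,x)\}\asymp d$. So $Z(x;T)$ has the right shape, apart from the value of $c$. We make no such claim about $Z(x;T)$ when $A=2$.

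We now define $B(A)$. Given a measurable function $g:[0,1]\times\SR/2\pi\SZ\to[-1,1]$ which is even in its second variable, set
\eq{cj}{
c_j(\lambda)=\frac1{2\pi}\int_0^{2\pi}g(\lambda,\theta)\cos(j\theta)\,d\theta,\qquad C_j(\lambda)=(A-1)\lambda+\int_0^\lambda c_j(r)\,dr .
}
We call $\beta\ge0$ \emph{admissible} if $g$ can be chosen so that
\begin{enumerate}
\item[(i)] $c_0=0$ almost everywhere;
\item[(ii)] for each $j\ge1$, $c_j=0$ almost everywhere on the set $\{\lambda:C_j(\lambda)>\beta\}$;
\item[(iii)] $C_1(1)\le\beta$.
\end{enumerate}
Then $B(A)$ is the infimum of the admissible numbers. The choice $g=0$ shows that $B(A)\le A-1$. By (ii), $C_j$ increases wherever it exceeds $\beta$. Therefore
\eq{lambdaj}{
\{\lambda:C_j(\lambda)\le\beta\}=[0,\lambda_j]\quad\text{for some }\lambda_j\in[0,1],\qquad\text{and}\qquad\lambda_1=1.
}
One should think of $g(\lambda,t\log p)$ as the local average of $f(p)$ when $\log p\approx(\log x)^\lambda$, where $t\approx(\log x)^\beta$. Condition (ii) records the scale beyond which a correlation of $f(p)$ with $p^{ijt}$ would make the partial sums of $f$ too large.

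\section{Bounds for the derivatives of $L(s,f)$}\label{derivatives}

Let $f$ be as in Theorem \ref{main} and put $q=\log Q>1$. We first remove the primes up to $Q$, as in \cite[Lemma 4.2]{K}. For $y\ge Q^4$, the fundamental lemma of the sieve \cite[Lemma 4.1]{K} supplies weights $\lambda^\pm(d)\in[-1,1]$, supported on the $Q$-smooth integers $d\le\sqrt y$, such that
\[
(\lambda^-*1)(n)\le1_{P^-(n)>Q}\le(\lambda^+*1)(n),\qquad\sum_d\frac{\lambda^+(d)-\lambda^-(d)}{d}\ll\frac{y^{-1/(2q)}}q .
\]
Since $\sum_d|\lambda^+(d)|/d\ll q$, we obtain
\[
\sum_{\substack{n\le y\\P^-(n)>Q}}f(n)=\sum_d\lambda^+(d)f(d)\sum_{m\le y/d}f(m)+O\bigg(\frac{y^{1-1/(2q)}}q+\sqrt y\bigg)\ll\frac{yq^{A-1}}{(\log y)^A}.
\]
The same bound holds for $Q\le y\le Q^4$, as the sum then has $O(y/q)$ terms. From here to the end of Section \ref{real-proof}, we replace $f(p)$ by $0$ for $p\le Q$. This does not affect $M$, $Y_t$ or $Z(x;T)$, and now
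\eq{sifted}{
\sum_{1<n\le e^v}f(n)\ll e^vq^{A-1}v^{-A}\,1_{v\ge q}.
}

Write $F(s)=L(s,f)$. By partial summation, $F$ is continuous in $\Re(s)\ge1$ and satisfies $F(s)\ll|s|$ there. Moreover, for each integer $j\ge A$,
\eq{logj}{
\sum_{n\le e^v}f(n)(\log n)^j\ll e^vq^{A-1}v^{j-A}\qquad(v\ge0).
}
The Euler product and Mertens' estimates give (see \cite[Lemma 5.1]{K})
\eq{euler}{
|F(1+1/\log y+it)|\asymp\frac q{\log y}\exp\{\SD_t^2(Q,y)\}\qquad(y\ge Q,\ t\in\SR).
}
Taking $t=0$, we find that
\eq{M-upper}{
M\le\SD_0^2(Q,x)\le\log u+O(1).
}

For $x\ge Q$, we use the notation
\[
\ell=\log x,\qquad\sigma=1+1/\ell,\qquad G(z)=F(1+z/\ell),\qquad z_t=1+it\ell,\qquad k=\lceil A\rceil+1,
\]
\[
h_j=\frac{G^{(j)}}G,\qquad X=\max_{1\le j<k}|h_j|,\qquad\varepsilon(t)=\frac{(1+|t|)u^{2-A}}{\exp\{\SD_t^2(Q,x)\}}\asymp\frac{(1+|t|)u^{1-A}}{|G(z_t)|}.
\]
The Dirichlet coefficients of $F^{(j)}/F$ and $(F'/F)^{(j-1)}$ are at most those of $\zeta^{(j)}/\zeta$ and $(\zeta'/\zeta)^{(j-1)}$ in modulus. Hence
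\eq{trivial}{
h_j(z),\ (G'/G)^{(j-1)}(z)\ll(\Re z)^{-j}\qquad(\Re z>0,\ j\ge1),
}
and these bounds hold even for the sums of the moduli of the terms of the series. In addition, \eqref{logj} and partial summation give
\eq{Gk}{
G^{(k)}(z)\ll|1+z/\ell|\,u^{1-A}(\Re z)^{A-1-k}\qquad(\Re z>0).
}
The next lemma interpolates between \eqref{euler} and \eqref{Gk}.

\begin{lemma}\label{pointwise}
Let $Q\le y\le x$, $R=\ell/\log y$ and $t\in\SR$. For $1\le j<k$, we have
\[
h_j(z_t)\ll R^{1-j}e^{-\SD_t^2(y,x)}+\varepsilon(t)\int_1^{2R}r^{A-2-j}\,dr .
\]
\end{lemma}

\begin{proof}
Let $g(r)=G(r+it\ell)/G(z_t)$ for $1\le r\le2R$. By \eqref{Gk}, $g^{(k)}(r)\ll\varepsilon(t)r^{A-1-k}$. By \eqref{euler} and \eqref{trivial}, $g(r)\ll Re^{-\SD_t^2(y,x)}$ on $[R,2R]$. So the Taylor polynomial of $g$ at $R$ of degree $k-1$ is $O(b)$ on $[R,2R]$, where
\[
b=Re^{-\SD_t^2(y,x)}+\varepsilon(t)R^{A-1}.
\]
All norms on the polynomials of degree $<k$ are equivalent. After rescaling, this shows that $g^{(i)}(R)\ll bR^{-i}$ for $i<k$. Taylor's formula for $g^{(j)}$ at $R$ now yields
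\[
h_j(z_t)=g^{(j)}(1)\ll bR^{-j}+\int_1^Rr^{k-j-1}|g^{(k)}(r)|\,dr .
\]
Since $R^{A-1-j}\asymp\int_R^{2R}r^{A-2-j}dr$, the lemma follows.
\end{proof}

We also need a mean value estimate of Granville, Harper and Soundararajan \cite[Lemma 2.6]{GHS}: for all complex numbers $a_n$ and all $y,T\ge1$,
\eq{GHS}{
\int_{-T}^T\bigg|\sum_{T^2\le n\le y}\frac{a_n\Lambda(n)}{n^{1+it}}\bigg|^2dt\ll\sum_{T^2\le n\le y}\frac{|a_n|^2\Lambda(n)}n .
}

\begin{lemma}\label{moment}
If $1\le T\le u^{A-1}$, then $\int_{-T\ell}^{T\ell}X(1+i\xi)^{k+2}\,d\xi\ll1$.
\end{lemma}

\begin{proof}
Each $h_j$ is a polynomial without constant term in the functions $(G'/G)^{(i)}$, $0\le i<j$. So \eqref{trivial} gives $X(z_t)\ll\sum_{i<k}|(G'/G)^{(i)}(z_t)|$. In the Dirichlet series on the right, the terms with $n\le T^2$ contribute $O(\eta)$, where $\eta=\log(2\ell)/\ell$. Let $U(t)$ be the sum of the moduli of the $k$ remaining series. By \eqref{GHS}, $\int_{-T}^TU(t)^2dt\ll1/\ell$. Since $X(z_t)\ll\min\{1,\eta+U(t)\}$, the integral in the lemma is
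\[
\ll\ell\int_{-T}^T\big(\eta^{k+2}+U(t)^2\big)dt\ll\ell^A\eta^{k+2}+1\ll1.\qedhere
\]
\end{proof}

\section{An $L^1$ bound for the coefficients of $\frac1L(s,f)$}\label{L1}

Fix a smooth function $\phi:\SR\to[0,1]$ that is supported in $[-1/2,1/2]$ and equals $1$ on $[-1/4,1/4]$. For $T\ge1$, let
\[
\kappa_T(v)=\frac1{2\pi}\int_\SR\phi(t/T)e^{itv}dt,\qquad m(v)=\sum_{n\ge1}\frac{\mu(n)f(n)}{n^\sigma}\kappa_T(v-\log n).
\]
Then $\int\kappa_T=1$ and $\kappa_T(v)\ll T(1+T|v|)^{-10}$. The proof below is modelled on proofs of Hal\'asz's theorem \cite{M78,GHS}. The prime powers up to $T^2$, to which \eqref{GHS} does not apply, are absorbed into the left side.

\begin{lemma}\label{wiener}
If $1\le T\le u^{A-1}$, then $W:=\int_\SR|m(v)|\,dv\ll(M+1)e^{-M}u$.
\end{lemma}

\begin{proof}
Put $\Delta=1+ue^{-M}$. Then $\Delta\asymp ue^{-M}$ by \eqref{M-upper}, and $\log(2u)\ll(M+1)\Delta$. Define $m_1$ in the same way as $m$, with $v\kappa_T(v)$ in place of $\kappa_T(v)$. Since $f(p)=0$ for $p\le Q$, we have $\sum_{n\le e^w}|\mu(n)f(n)|n^{-\sigma}\ll\min\{1+w/q,u\}$ for $w\ge0$. It follows that
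\eq{m-trivial}{
\int_{-\infty}^w(|m|+|m_1|)\ll\begin{cases}\min\{1+w/q,u\}&\text{if}\ w\ge0,\\|w|^{-3}&\text{if}\ w\le-1.\end{cases}
}
In particular, $W$ is finite. Set
\[
V_0=q\Delta+2\sum_{n\le T^2}\frac{\Lambda(n)}n .
\]
The range $v\le V_0$ contributes $\ll\Delta+\log(2T)\ll(M+1)\Delta$ to $W$.

For $v>V_0$, we use the identity $\mu f\log=-(\Lambda f)*(\mu f)$ in the form
\[
m(v)=\frac{m_1(v)}v-\frac1v\sum_{n\ge2}\frac{\Lambda(n)f(n)}{n^\sigma}m(v-\log n).
\]
By the choice of $V_0$, the terms with $n\le T^2$ contribute at most $W/2$ to $\int_{V_0}^\infty|m|$. For the rest, we split the range into intervals $(V,2V]$ with $V=2^iV_0$, $i\ge0$. By \eqref{m-trivial}, the term $m_1(v)/v$ contributes $O(\log(2u))$ in total. On each interval, the terms with $n>e^{3V}$ contribute
\[
\ll\frac1V\sum_{n>e^{3V}}\frac{\Lambda(n)}{n(\log n)^3}\ll V^{-3}.
\]
Finally, by the Cauchy--Schwarz inequality and Plancherel's identity, the terms with $T^2<n\le e^{3V}$ contribute
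\[
\ll V^{-1/2}\Bigg(\int_{-T}^T\bigg|\sum_{T^2<n\le e^{3V}}\frac{\Lambda(n)f(n)}{n^{\sigma+it}}\bigg|^2\frac{dt}{|F(\sigma+it)|^2}\Bigg)^{1/2}\ll\Delta\min\{1,(\ell/V)^{1/2}\},
\]
where we used \eqref{euler} and \eqref{GHS}. Since $\ell/V_0\le e^M$, the sum of these bounds over $V$ is $O((M+1)\Delta)$. Hence $W\le W/2+O((M+1)\Delta)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main-proof}

\subsection{The main estimate}
With the convention that $e^{-1/0}=0$, set
\[
E=e^{-M}u^{2-A}\qquad\text{and}\qquad\CH=\sup_{|t|\le T}\frac{\exp\{-1/(32|h_1(z_t)|)\}}{1+|t|}.
\]
Note that $E\gg u^{1-A}$ by \eqref{M-upper}, and that $\varepsilon(t)\le(1+|t|)E$ for $|t|\le T$.

\begin{prop}\label{key}
For $x\ge Q$ and $T\ge1$, we have
\[
\frac1x\sum_{p\le x}f(p)\log p\ll(M+1)E+\CH+\frac1T .
\]
\end{prop}

\begin{proof}
Let $\eta_0>0$ be sufficiently small in terms of $A$ and $C$. If $E>\eta_0$, the claim is trivial. Otherwise, we replace $T$ by the largest power of $2$ not exceeding $\min\{T,\eta_0/E\}$, and keep the values of $M$, $E$ and $\CH$. It suffices to prove the claim for this new $T$. We now have
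\[
TE\le\eta_0\qquad\text{and}\qquad1\le T\le u^{A-1},
\]
and $u$ is large. Lemma \ref{wiener} remains valid with the original $M$, because $(M+1)e^{-M}$ is decreasing in $M\ge0$.

Let $D=\lceil4kA\rceil+k+2$ and $K=kD$. The derivative $(\log G)^{(K)}$ is a linear combination, with universal coefficients, of monomials $h_{j_1}\cdots h_{j_n}$ with $j_1+\cdots+j_n=K$. Write
\[
(\log G)^{(K)}=\Psi+\Psi^*,\qquad\Psi=\Pi(h_1,\dots,h_{k-1}),
\]
where $\Psi$ consists of the monomials in which every index is less than $k$. Each monomial of the polynomial $\Pi$ has degree at least $D$. Moreover, for any nonzero polynomial $P$ of degree $<k$,
\eq{poly-id}{
(\log P)^{(K)}=\Pi(P'/P,\dots,P^{(k-1)}/P).
}

Consider the function
\[
\Theta(v)=\ell^{1-K}e^{-\sigma v}\sum_{n\le e^v}\Lambda(n)f(n)(\log n)^{K-1},
\]
which is $O(1)$ on $\SR$. Since $x^{-1/2}\ll E$, partial summation reduces the proposition to the bound
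\eq{goal}{
\Theta(v)\ll(M+1)E+\CH+1/T\qquad(\ell/2\le v\le\ell).
}
Fix such a $v$. The Brun--Titchmarsh inequality gives $\Theta(v+w)-\Theta(v)\ll|w|+1/T$ for $|w|\le1$, and this is trivial for $|w|>1$. So Fourier inversion yields
\eq{inversion}{
\Theta(v)+O(1/T)=(\Theta*\kappa_T)(v)=\frac{(-1)^K\ell}{2\pi}\int_\SR(\Psi+\Psi^*)(z_t)\frac{\phi(t/T)e^{itv}}{\sigma+it}\,dt .
}

\medskip
\emph{The contribution of $\Psi^*$.} Each monomial of $\Psi^*(z_t)$ has the form
\[
\ell^{-j}F^{(j)}(s)\cdot\frac1{F(s)}\cdot\sum_{n\ge1}\frac{b_n}{n^s}\qquad(s=\sigma+it),
\]
where $j\ge k$ and $\sum_n|b_n|n^{-\sigma}\ll1$. Let $a(w)=e^{-\sigma w}\sum_{n\le e^w}f(n)(\log n)^j$. By \eqref{logj}, $a(w)\ll q^{A-1}\ell^{j-A}$ for all $w$. The contribution of our monomial to \eqref{inversion} is therefore
\[
\pm\,\ell^{1-j}\sum_{n\ge1}\frac{b_n}{n^\sigma}(a*m)(v-\log n)\ll u^{1-A}W\ll(M+1)E,
\]
by Lemma \ref{wiener}.

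\medskip
\emph{The contribution of $\Psi$.} Put $\xi=t\ell$ and $\lambda=v/\ell\in[1/2,1]$. We have $\phi(t/T)=\sum_\tau\phi_\tau(t)$, where $\tau$ runs over $1,2,4,\dots,T$, with $\phi_1=\phi$ and $\phi_\tau(t)=\phi(t/\tau)-\phi(2t/\tau)$ for $\tau\ge2$. For each $\tau$, define $H$ by
\[
H^{-4kA}=\tau E .
\]
Then $H$ is large, and $H^{4k}\ll u^{1-1/A}$. In particular, $H^{4k}\le u\le\ell$. Fix a smooth $\chi$ supported in $[-1,1]$ with $\sum_{n\in\SZ}\chi(\,\cdot-n)=1$, and consider those of the weights
\[
\omega(\xi)=\chi(\xi/H-n)\,\frac{\phi_\tau(\xi/\ell)}{\sigma+i\xi/\ell}
\]
that do not vanish identically. Such a weight satisfies $\omega^{(j)}\ll\tau^{-1}H^{-j}$, and it is supported in $I=[(n-1)H,(n+1)H]$. Let $I^*=[(n-5)H,(n+5)H]$. For $\xi\in I^*$ we have $|t|\le\tau$ and $1+|t|\asymp\tau$. Hence the intervals $I^*$ have bounded overlap as $\tau$ and $n$ vary. By Lemma \ref{moment}, \eqref{goal} will follow once we show that
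\eq{local}{
\int_I\Psi(1+i\xi)e^{i\lambda\xi}\omega(\xi)\,d\xi\ll(E+\CH)\int_{I^*}X(1+i\xi)^{k+2}d\xi .
}

Lemma \ref{pointwise} with $R=H^{4k}$ gives
\eq{higher}{
h_j(1+i\xi)\ll R^{-1}+\tau ER^{A-1}\ll H^{-4k}\qquad(\xi\in I^*,\ 2\le j<k).
}
Choose a point $w$ of the segment $1+iI$ at which $|h_1|$ is maximal, and let $b=h_1(w)$. If $|b|\le1/H$, then $X\ll1/H$ on this segment. So $\Psi\ll X^D\ll\tau EX^{k+2}$ there, and \eqref{local} follows.

Suppose now that $|b|>1/H$. Let $P$ be the Taylor polynomial of $G/G(w)$ at $w$ of degree $k-1$. By \eqref{higher}, $P'(z)=b(1+O(1/H))$ in the disc $|z-w|\le H^2$. Comparing $P$ with $1+b(z-w)$ on the circle $|z-w|=2/|b|$, we see from Rouch\'e's theorem that $P$ has a root $\rho$ with $|\rho-w|\le2H$. Consequently,
\eq{P}{
P(z)=b(z-\rho)(1+O(1/H))\qquad(|z-w|\le H^2),
}
and $P$ has no other root in this disc. In the half-disc $\Re z\ge1$, $|z-w|\le6H$, relations \eqref{Gk} and \eqref{euler} give $G^{(k)}(z)/G(w)\ll\tau E$. Hence, in this half-disc,
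\eq{taylor}{
G^{(j)}(z)/G(w)=P^{(j)}(z)+O\big(\tau E(1+|z-w|)^k\big)\qquad(0\le j<k).
}
The error here is $O(|b|/H)$. The cases $j=0,1$ thus show that
\[
1/h_1(z)=(z-\rho)(1+O(1/H))+O(1/H).
\]
But $h_1(z)\ll1$ by \eqref{trivial}. So, throughout the half-disc,
\eq{h-rho}{
|z-\rho|\gg1\qquad\text{and}\qquad\tfrac12|z-\rho|\le1/|h_1(z)|\le2|z-\rho| .
}
Taking $z=\max\{1,\Re\rho\}+i\Im\rho$, we deduce that $d:=1-\Re\rho$ is positive and $1\ll d\le2H$. Integration over $|\xi-\Im\rho|\le d$ then gives
\eq{mass}{
\int_{I^*}X(1+i\xi)^{k+2}d\xi\gg d^{-k-1}\gg H^{-k-1}.
}
Also, \eqref{h-rho} at $z=1+i\Im\rho$ shows that $e^{-d/16}/\tau\ll\CH$.

Let $z\in1+iI$. By \eqref{higher} and \eqref{h-rho}, we have $X=X(z)\asymp1/|z-\rho|\gg1/H$. The maximality of $|b|$ gives $|w-\rho|\asymp1/|b|\ll|z-\rho|$. Therefore $1+|z-w|\ll1/X$, and $|P(z)|\gg1$ by \eqref{P}. Now \eqref{taylor} implies that
\[
P^{(j)}(z)/P(z)=h_j(z)+O(\tau EX^{-k})\qquad(1\le j<k),
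\]
and both sides are $O(X)$. We insert this into \eqref{poly-id}. Since $D\ge2k+3$, we get
\[
\Psi(z)=(\log P)^{(K)}(z)+O(\tau EX^{D-1-k})=\frac{(-1)^{K-1}(K-1)!}{(z-\rho)^K}+O(\tau EX^{k+2}).
\]
In the last step we used that the other roots of $P$ contribute $O(H^{-2K})$. The error term is acceptable in \eqref{local}.

For the main term, write $(K-1)!\,(z-\rho)^{-K}=\int_0^\infty r^{K-1}e^{-(z-\rho)r}dr$, and integrate by parts $K$ times in $\xi$. This bounds its contribution to \eqref{local} by a constant multiple of
\[
\frac1\tau\int_0^\infty\frac{r^{K-1}e^{-dr}H}{(1+H|r-\lambda|)^K}\,dr\ll\frac{H^{1-K}+e^{-d/8}}\tau\ll EH^{-k-1}+\CH d^{-k-1},
\]
as is seen by splitting the integral at $r=1/4$. In view of \eqref{mass}, this proves \eqref{local}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
The primes $p\le Q$, which were removed in Section \ref{derivatives}, contribute $\ll Q/x\le e^{1-u}\ll E$. So it remains to show that $\CH\ll E+Z(x;T)$.

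If $A\le2$, we apply Lemma \ref{pointwise} with $y=Q$. It gives $h_1(z_t)\ll\varepsilon(t)$ when $A<2$, and $h_1(z_t)\ll\varepsilon(t)\log(2u)$ when $A=2$. Since $e^{-1/(32r)}\ll r$ for $r\ge0$, the claim follows in both cases.

Let $A>2$ and $|t|\le T$. If $Y_t>x$, then \eqref{Yt} fails at $y=x$, and so $1/(1+|t|)\le E$. Otherwise, we apply Lemma \ref{pointwise} with $y=Y_t$. By \eqref{Yt},
\[
\varepsilon(t)R^{A-2}=(1+|t|)\Big(\frac q{\log Y_t}\Big)^{A-2}e^{-\SD_t^2(Q,Y_t)-\SD_t^2(Y_t,x)}\le e^{-\SD_t^2(Y_t,x)}.
\]
Hence $h_1(z_t)\ll e^{-\SD_t^2(Y_t,x)}$. So $t$ contributes at most $Z(x;T)$ to $\CH$, if $c$ is small enough.
\end{proof}

\section{Real-valued functions}\label{real-proof}

Let $f$ be as in Theorem \ref{real}. In this section, constants may depend on $f$. We take $Q=3$ and keep the conventions of Section \ref{derivatives}, so that $u\asymp\ell$ and $F(1)\ne0$. By continuity, there is a $t_0>0$ such that
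\eq{near1}{
|F(s)|\asymp1\qquad(1\le\Re s\le2,\ |\Im s|\le t_0).
}
For larger $t$ we exploit the equidistribution of $t\log p$ modulo $2\pi$, as Hall and Tenenbaum \cite{HT} did for mean values of real multiplicative functions. The prime number theorem and partial summation give, for an absolute constant $c'>0$,
\eq{pnt}{
\sum_{y<p\le y'}\frac1{p^{1+it}}\ll\frac1{|t|}+(1+|t|)e^{-c'\sqrt{\log y}}\qquad(y'\ge y\ge3,\ t\ne0).
}

\begin{lemma}\label{freeze}
For all $x\ge3$ and $t\in\SR$, we have $h_1(z_t)\ll\varepsilon(t)^{1/(4A)}$.
\end{lemma}

\begin{proof}
We have $F(\sigma+it)\ll\min\{1+|t|,u\}$, so $\varepsilon(t)\gg\max\{u^{1-A},|t|u^{-A}\}$. By \eqref{trivial}, we may thus assume that $x$ is large and $\varepsilon(t)\le1$, and then $|t|\ll u^A$. Let $R=\varepsilon(t)^{-1/A}$ and $y=x^{1/R}$, so that $\log y\gg u^{1/A}$. We claim that
\[
\SD_t^2(y,x)\ge\tfrac14\log R-O(1).
\]
For $|t|\le t_0$, this follows from \eqref{euler} and \eqref{near1}. For $|t|>t_0$, it follows from \eqref{pnt} and the inequality $1+f(p)\cos\theta\ge(1-\cos2\theta)/4$. Lemma \ref{pointwise} now gives $h_1(z_t)\ll R^{-1/4}+\varepsilon(t)R^{A-1}\ll R^{-1/4}$.
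\end{proof}

\begin{proof}[Proof of Theorem \ref{real}(a)]
We may assume that $0<B<B(A)$. We claim that, for all large $x$,
\eq{lower}{
|F(\sigma+it)|\ge\ell^{B-A+1}\qquad(|t|\le\ell^B).
}
Granting this, take $T=\ell^B$ in Proposition \ref{key}. Then $E\ll\ell^{-B}$ by \eqref{euler}, and
\[
\CH\ll\sup_{|t|\le T}\frac{|h_1(z_t)|^{4A}}{1+|t|}\ll E
\]
by Lemma \ref{freeze}. Thus \eqref{real-bound} holds up to a factor $\log\ell$. This suffices, since $B<B(A)$ is arbitrary.

Suppose that \eqref{lower} fails for a sequence of pairs $(x,t)$ with $x\to\infty$. Since $B<A-1$, relation \eqref{near1} shows that $|t|>t_0$ eventually. By Mertens' estimate, \eqref{pnt} and Weyl's criterion, the measures
\[
\frac1{\log\ell}\sum_{3<p\le x}\frac1p\,\delta_{(\log\log p/\log\ell,\ t\log p)}
\]
on $[0,1]\times\SR/2\pi\SZ$ converge weakly to $d\lambda\,d\theta/2\pi$. Insert the weights $f(p)$ and pass to a subsequence. The new measures converge to $g\,d\lambda\,d\theta/2\pi$ for some real $g$ with $|g|\le1$. Replacing $g$ by its even part in $\theta$ does not change the functions \eqref{cj}.

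For $j\ge0$ and $0\le\lambda\le1$, put
\[
\Gamma_j(\lambda)=(A-1)\lambda+\frac{\log|F(1+\ell^{-\lambda}+ijt)|}{\log\ell}.
\]
By \eqref{euler}, $\Gamma_j\to C_j$ pointwise. Moreover,
\eq{Gamma}{
\Gamma_j'(\lambda)=A-1-\ell^{-\lambda}\,\Re\frac{F'}F(1+\ell^{-\lambda}+ijt).
}
This is $O(1)$, so the convergence is uniform. Condition (i) of Section \ref{additional} follows from \eqref{near1}. Condition (iii) with $\beta=B$ follows from the failure of \eqref{lower}.

To verify (ii), fix $j\ge1$ and a compact interval on which $C_j>B$. It does not contain $0$. For $\lambda$ in this interval, apply Lemma \ref{freeze} with $\exp(\ell^\lambda)$ and $jt$ in place of $x$ and $t$. The corresponding value of $\varepsilon$ is $O_j(\ell^{B-\Gamma_j(\lambda)})$, which tends to $0$ uniformly. Hence so does the last term of \eqref{Gamma}. It follows that $C_j$ has slope $A-1$ on the interval, that is, $c_j=0$ almost everywhere there. So $B$ is admissible, which contradicts $B<B(A)$.
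\end{proof}

\begin{proof}[Proof of Theorem \ref{real}(c)]
If $A\le3/2$, then $g=-\cos\theta$ shows that $0$ is admissible. So let $A>3/2$.

Let $\beta$ be the claimed upper bound and $\lambda^*=\beta/(A-3/4)<1$. Take $g=-\operatorname{sgn}(\cos\theta)$ for $\lambda\le\lambda^*$, and $g=-\cos\theta$ for $\lambda>\lambda^*$. For $j\ge2$ we have $|c_j|\le2/(3\pi)<1/4$, so $C_j\le\beta$ on $[0,\lambda^*]$, and $c_j=0$ afterwards. The function $C_1$ is convex, with $C_1(0)=0$ and $C_1(1)=A-3/2-\varpi\lambda^*=\beta$. Hence $\beta$ is admissible.

For the lower bound, let $j\ge2$. We use the formulas
\[
|\cos\theta+\cos j\theta|=2\Big|\cos\tfrac{(j+1)\theta}2\Big|\Big|\cos\tfrac{(j-1)\theta}2\Big|,\qquad\Big|\cos\frac y2\Big|=\frac2\pi-\frac4\pi\sum_{n\ge1}\frac{(-1)^n\cos ny}{4n^2-1}.
\]
The positive solutions of $n(j+1)=n'(j-1)$ are the multiples of a single pair with $n'>n\ge1$. Therefore
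\[
\frac1{2\pi}\int_0^{2\pi}|\cos\theta+\cos j\theta|\,d\theta\le\frac8{\pi^2}+\frac{16}{\pi^2}\sum_{r\ge1}\frac1{45r^4}<\frac67 .
\]
Now let $\beta$ be admissible. By the last inequality, $C_1(\lambda)+C_j(\lambda)\ge2(A-10/7)\lambda$. Also $C_1\le\beta$ by \eqref{lambdaj}. So for $\lambda>\beta/(A-10/7)$ we have $C_j(\lambda)>\beta$ for every $j\ge2$. For almost all such $\lambda$, conditions (i) and (ii) force $g=2c_1\cos\theta$, whence $c_1\ge-1/2$. For the other $\lambda$ we have $c_1\ge-2/\pi$. Thus
\[
\beta\ge C_1(1)\ge A-\frac32-\frac{\varpi\beta}{A-10/7},
\]
which is the claimed lower bound.
\end{proof}

\section{Extremal examples}\label{examples}

We first work with continuous densities and then pass to the primes. This procedure is familiar from the theory of Beurling's generalized primes \cite{B,DZ}, where the threshold $3/2$ also occurs. The conventions of Section \ref{derivatives} are no longer in force.

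\subsection{Preliminary estimates}
For a finite measure $\nu$ on $[0,\infty)$, let $\exp^*\nu=\sum_{n\ge0}\nu^{*n}/n!$. If $\gamma$ is smooth and compactly supported in $[1,\infty)$, we define $\varrho_\gamma$ by
\[
\exp^*(\gamma(v)\,dv/v)=\delta_0+\varrho_\gamma(v)\,dv .
\]
The function $\varrho_\gamma$ is smooth on $\SR$ and vanishes for $v\le1$. Its Laplace transform converges everywhere and equals $e^{\Phi}-1$, where $\Phi(w)=\int\gamma(v)e^{-wv}dv/v$.

\begin{lemma}\label{model}
Suppose that $\gamma$ is supported in $[1,V]$, that $|\gamma|\le1$, and that $\gamma^{(j)}(v)\ll_jv^{-j}$ for all $j$. Then, for all integers $l,N\ge0$ and all $v\ge1$,
\[
\varrho_\gamma^{(l)}(v)\ll_{l,N}v^{-1-l}(1+v/V)^{-N}\exp\bigg\{\int_0^v\Re\gamma(r)\frac{dr}r\bigg\}.
\]
\end{lemma}

\begin{proof}
Let $\Re w\ge0$ and $b=1/(|w|+1/V)$. Split $\gamma$ smoothly into dyadic pieces. By partial integration, the piece at scale $U$ contributes $O(U^j(1+U|w|)^{-j-1})$ to $\Phi^{(j)}(w)$. Also $e^{-wr}=1+O(|w|r)$. Hence
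\[
\Phi(w)=\int_0^b\gamma(r)\frac{dr}r+O(1),\qquad\Phi^{(j)}(w)\ll b^j\quad(j\ge1).
\]
For $n\ge l+3$, the $n$th derivative of $w^l(e^{\Phi(w)}-1)$ is therefore $O(b^{n-l}|e^{\Phi(w)}|)$. Up to sign, it is the Laplace transform of $v^n\varrho_\gamma^{(l)}(v)$. We invert it on the line $\Re w=1/v$. Put $v_*=\min\{v,V\}$, and let $P$ be the exponential in the statement. On this line, $b\asymp v_*/(1+v_*|\Im w|)$ and $|e^{\Phi(w)}|\ll Pv_*/b$. Thus $v^n\varrho_\gamma^{(l)}(v)\ll v_*^{n-l-1}P$, and we take $n$ large.
\end{proof}

Let $\mathbf e(v)=e^{-v}1_{v\ge0}$. If $\nu=\sum_na(n)n^{-1}\delta_{\log n}$, then $(\mathbf e*\nu)(v)=e^{-v}\sum_{n\le e^v}a(n)$.

\begin{lemma}\label{transfer}
Fix $J\ge1$ and let $U\ge2$. Suppose that $\gamma$ is smooth and supported in $[U,U^J]$, with $|\gamma|\le1$ and $|\gamma'|\le U^J$. Let $\nu$ be a measure on $[0,\infty)$ that differs from $\sum_p\gamma(\log p)p^{-1}\delta_{\log p}$ by $O(e^{-U})$ in total variation. Then, uniformly on $\SR$ and for every $N$,
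\[
\mathbf e*\exp^*\nu=\mathbf e+\mathbf e*\varrho_\gamma+O_{J,N}(U^{-N}).
\]
\end{lemma}

\begin{proof}
Let $\nu'=\gamma(v)dv/v$. The prime number theorem and partial summation show that $\mathbf e*(\nu-\nu')\ll U^{O(1)}e^{-c'\sqrt U}$. Moreover,
\[
\exp^*\nu-\exp^*\nu'=(\nu-\nu')*\int_0^1\exp^*(r\nu+(1-r)\nu')\,dr .
\]
The last integral has total variation $\ll U^{O(1)}$, because $\nu$ and $\nu'$ have total variation $O_J(\log U)$.
\end{proof}

\subsection{Proof of Theorem \ref{real}(b)}
Choose an admissible $\beta<B$, a corresponding function $g$, and $\eta\in(0,1/4)$ with $\beta+(A+11)\eta<B$. Let $\lambda_j$ be as in \eqref{lambdaj}. We modify $g$ in four steps.
\begin{enumerate}
\item Convolve it in $\theta$ with the Fej\'er kernel of order $J$. This multiplies $c_j$ by $\max\{0,1-j/J\}$. Since $\sum_j\int_0^1c_j^2\le1$, every $C_j$ changes by at most $\eta$ if $J$ is large.
\item Set $g=0$ for $\lambda>1$, and replace $g(\lambda,\theta)$ by a smooth average of $g(\lambda+r,\theta)$ over $0\le r\le\eta$.
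\item Multiply by a smooth function of $\lambda$ with values in $[0,1]$ that is supported in $[\eta,1-\eta]$ and equals $1$ on $[2\eta,1-2\eta]$.
\item Add $\chi(\lambda)\cos\theta$, where $\chi:\SR\to[0,1]$ is smooth, is supported in $[1-\eta,1+\eta]$, and equals $1$ near $1$. Redefine $\lambda_1=1+\eta$.
\end{enumerate}
The result is a smooth function $g=2\sum_{j=1}^Jc_j(\lambda)\cos j\theta$ with $|g|\le1$. Each $c_j$ is supported in $[\eta,\lambda_j]$, and $C_j\le\beta+(A+10)\eta$ on $[0,\lambda_j]$. Constants may now depend on $g$.

For large $U$, put $\tau=U^{\beta+(A+11)\eta}$ and
\[
\gamma_j(v)=c_{|j|}\Big(\frac{\log v}{\log U}\Big),\qquad\gamma(v)=\sum_{1\le|j|\le J}\gamma_j(v)e^{ij\tau v}\in[-1,1].
\]
Let $f_U$ be the completely multiplicative function with $f_U(p)=\gamma(\log p)$. We claim that
\eq{block}{
e^{-v}\sum_{1<n\le e^v}f_U(n)\ll U^{-\eta}(1+v)^{-A}\qquad(v\ge0).
}
Lemma \ref{model} with $V=U^{\lambda_j}$, together with the bound for $C_j$, gives
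\[
\varrho_{\gamma_j}^{(l)}(v)\ll_l\tau U^{-\eta}(1+v)^{-A}\qquad(v\ge0,\ l\ge0).
\]
The measure $\delta_0+\varrho_\gamma$ is the convolution of the measures $\delta_0+r_j$, where $r_j(v)=\varrho_{\gamma_j}(v)e^{ij\tau v}$. One partial integration shows that $(\mathbf e*r_j)(v)\ll U^{-\eta}(1+v)^{-A}$. For $j\ne j'$, repeated partial integration shows that $(r_j*r_{j'})(v)\ll_N\tau^{-N}(1+v)^{-A}$ for every $N$. Convolving with any further factor $r_{j''}$ multiplies this bound by $O(\tau)$, since $A>1$. Hence
\[
(\mathbf e*\varrho_\gamma)(v)\ll U^{-\eta}(1+v)^{-A}.
\]
For $v\le U^3$, \eqref{block} now follows from Lemma \ref{transfer}, applied with $U^\eta$ in place of $U$ and with $\nu=\sum_p\sum_{n\ge1}f_U(p)^n(np^n)^{-1}\delta_{n\log p}$. For $v>U^3$, it follows from Rankin's trick, because $\sum_n|f_U(n)|n^{-1+1/U^2}\ll U^{O(1)}$.

We now combine infinitely many of the functions $f_U$. Let $\iota$ be the unit for Dirichlet convolution, and put $\|a\|=\sup_{v\ge0}(1+v)^Ae^{-v}|\sum_{n\le e^v}a(n)|$. Then
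\[
\|a*b\|\le\|a\|\sum_{n\ge1}\frac{|b(n)|(1+\log n)^A}n .
\]
The last series converges when $b=f_{U_1}*\cdots*f_{U_{i-1}}$, since only finitely many primes are involved. By \eqref{block}, we can choose $U_1<U_2<\cdots$ inductively so that the $f_{U_i}$ are supported on disjoint ranges of primes and $\|(f_{U_i}-\iota)*b\|\le2^{-i-1}(A-1)$. The function $f=f_{U_1}*f_{U_2}*\cdots$ is completely multiplicative, takes values in $[-1,1]$, and satisfies $\|f-\iota\|\le(A-1)/2$. So its partial sums are $O(x/(\log x)^A)$, and $|L(1,f)-1|\le1/2$.

Finally, let $U=U_i$ be large. For $\log p\in[U,U+1]$ we have $f(p)=\cos(\tau\log p)$. This is at least $1/2$ when $\log p$ lies in a certain subinterval of length $1/\tau$. By the prime number theorem, the sum of $f(p)\log p$ over these primes is $\gg e^U/\tau$. As $\tau=o(U^B)$, the bound \eqref{real-bound} fails.\qed

\subsection{Proof of Theorem \ref{sharp}}
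Put $q=\log Q$ and
\[
V_0=ue^{-M_0},\qquad V_1=ue^{-M_0/2},\qquad\alpha=\frac1{V_0},\qquad\tau=\frac1\CE=\frac{\alpha u^{A-1}}{M_0}.
\]
Then $1\le V_0<V_1\le u/20$ and $1\le\tau\le T$. Fix a smooth even function $\chi:\SR\to[0,1]$ that is supported in $[-2,2]$, equals $1$ on $[-1,1]$, and decreases on $[1,2]$. For $v>0$, let
\[
\gamma_1(v)=\frac i2\big(\chi(v/V_1)-\chi(v/V_0)\big),\qquad\gamma_2(v)=\frac v{4uM_0}\int_{V_0}^{V_1}\chi\Big(\frac{v-u}V\Big)\frac{dV}V .
\]
These functions have disjoint supports in $[V_0,2u]$ and modulus at most $1/2$. We may thus define a completely multiplicative $f:\SN\to\SU$ by
\[
f(p)=p^{i\tau}g\Big(\frac{\log p}q\Big),\qquad g(v)=-e^{-\alpha v}+\gamma_1(v)+\gamma_2(v).
\]
The first term fixes the value of $M$. The logarithmic spike $\gamma_2$ makes the prime sum large. The imaginary term $\gamma_1$ causes the different scales of the spike to cancel in $\sum_{n\le y}f(n)$. Imaginary prime values are also used in the extremal examples for Hal\'asz's theorem \cite{M78,GS}.

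\medskip
\emph{The prime sum and the distances.} We have $g(u)=1/8-\exp(-e^{M_0})\ge1/9$. By the prime number theorem,
\[
\bigg|\frac1x\sum_{p\le x}f(p)\log p\bigg|\longrightarrow\frac{g(u)}{|1+i\tau|}\asymp\CE\qquad(Q\to\infty).
\]
Similarly, uniformly for $|t|\le T$ and $1\le R\le u$,
\[
\SD_t^2(x^{1/R},x)=\log R+\Re\int_{u/R}^ug(v)e^{iq(\tau-t)v}\frac{dv}v+o(1).
\]
The contribution of $\gamma_2$ is $O(1)$. So is that of $\gamma_1$, because $\gamma_1$ is purely imaginary of bounded variation and $\int_a^b\sin(\xi v)dv/v\ll1$. Therefore
\[
\SD_t^2(x^{1/R},x)\ge\min\{\log R,M_0\}-O(1)\qquad\text{and}\qquad\SD_\tau^2(Q,x)=M_0+O(1).
\]
In particular, $M(x;T)=M_0+O(1)$. If $|t-\tau|\ge1$, then in fact $\SD_t^2(x^{1/R},x)=\log R+O(1)$.

Let $A>2$ and $Y_t=x^{1/R}\le x$. If $R\le e^{M_0}$ or $|t-\tau|\ge1$, then \eqref{minimal} shows that $t$ contributes $O(\CE/M_0)$ to $Z(x;T)$. In the remaining case, $1+|t|\asymp1/\CE$ and $\SD_t^2(Y_t,x)\ge M_0-O(1)$, which gives the same bound. It remains to verify \eqref{small}.

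\medskip
\emph{The continuous model.} Let $\varrho=\varrho_{\gamma_1+\gamma_2}$. We claim that, with a constant depending only on $A$,
\eq{model-claim}{
\varrho'(v)+\alpha\varrho(v)\ll\tau v^{-A}\qquad(v\ge1).
}
The function $\varrho_{\gamma_1}$ vanishes for $v\le V_0$, and $\Re\gamma_1=0$. So Lemma \ref{model} gives
\[
\varrho_{\gamma_1}'(v)+\alpha\varrho_{\gamma_1}(v)\ll\frac\alpha v(1+v/V_1)^{-A}\ll\alpha V_1^{A-1}v^{-A}\ll\tau v^{-A}.
\]
The rest of $\varrho'+\alpha\varrho$ has Laplace transform $(w+\alpha)e^{\Phi_1(w)}(e^{\Phi_2(w)}-1)$, where
\[
\Phi_1(w)=\frac i2\int_{V_0}^{V_1}\chi_1(Vw)\frac{dV}V,\qquad\Phi_2(w)=\frac{e^{-uw}\psi(w)}{4uM_0},\qquad\psi(w)=\int_{V_0}^{V_1}\chi_2(Vw)\,dV,
\]
with $\chi_1(z)=-\int_0^\infty\chi'(r)e^{-zr}dr$ and $\chi_2(z)=\int_\SR\chi(r)e^{-zr}dr$. We invert on the line $w=-1/u+i\xi$. Since $e^{-v/u}\alpha/(uM_0)\ll\tau v^{-A}$, it suffices to prove that
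\eq{osc}{
\int_\SR(w+\alpha)e^{\Phi_1(w)}(e^{\Phi_2(w)}-1)e^{i\xi v}d\xi\ll\frac\alpha{uM_0}.
}
For $V\le V_1$ and $j=1,2$, we have
\[
\chi_j(iV\xi)\ll(1+V|\xi|)^{-4},\qquad\chi_j(Vw)=\chi_j(iV\xi)+O\big((V/u)(1+V|\xi|)^{-4}\big).
\]
As $\chi_1(0)=1$, it follows that
\[
\Re\Phi_1(w)\ll1,\qquad\psi(w)\ll\frac{\min\{V_1,1/|\xi|\}}{(1+V_0|\xi|)^3},\qquad\Phi_2(w)\ll1.
\]
Also $w+\alpha\ll\alpha(1+V_0|\xi|)$. So replacing $e^{\Phi_2}-1$ by $\Phi_2$ in \eqref{osc} causes an error $O(\alpha V_1/(uM_0)^2)$, which is acceptable. We are left to show that, uniformly in $r\in\SR$,
\[
\int_\SR(w+\alpha)e^{\Phi_1(w)}\psi(w)e^{i\xi r}d\xi\ll\alpha .
\]
The ranges $|\xi|\le1/V_1$ and $|\xi|\ge\alpha$ contribute $O(\alpha)$, by the bounds above. For $1/V_1\le\pm\xi\le\alpha$, put $\vartheta=V_0|\xi|+1/(V_1|\xi|)$. Then
\[
w+\alpha=\alpha(1+O(\vartheta)),\qquad\Phi_1(w)=\frac i2\log\frac\alpha{|\xi|}+a_\pm+O(\vartheta),\qquad\psi(w)=\frac{b_\pm+O(\vartheta)}{|\xi|},
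\]
where $a_\pm$ and $b_\pm$ depend only on $\chi$. The errors contribute $O(\alpha)$, because $\int\vartheta\,d\xi/|\xi|\ll1$ over this range. So do the main terms, because
\[
\int_{1/V_1}^\alpha\xi^{-1-i/2}e^{\pm i\xi r}d\xi\ll1 .
\]
To see this, use $e^{\pm i\xi r}=1+O(\xi|r|)$ when $\xi|r|\le1$, and integrate by parts when $\xi|r|>1$. This proves \eqref{model-claim}.

\medskip
\emph{Passage to the integers.} Here $O^*$ denotes a bound that may depend on every parameter except $Q$ and $v$. Let
\[
f_0(n)=(-1)^{\Omega(n)}n^{i\tau-\alpha/q},\qquad b(v)=e^{-(1+i\tau)v}\sum_{n\le e^v}f_0(n).
\]
By the prime number theorem, $b(v)=O^*(e^{-c'\sqrt v})$ for large $Q$. The Laplace transform of $b$ at $w$ is $\zeta(2s)/((1+i\tau+w)\zeta(s))$, where $s=1+w+\alpha/q$. With $\kappa=\zeta(2)/(1+i\tau)$, this gives
\eq{moments}{
\int_0^\infty b(r)\,dr=\frac{\kappa\alpha}q+O^*(q^{-2}),\qquad\int_0^\infty rb(r)\,dr=-\kappa+O^*(q^{-1}).
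}
We apply Lemma \ref{transfer} with $U=q$ and
\[
\gamma(v)=e^{i\tau v}(\gamma_1+\gamma_2)(v/q),\qquad\nu=\sum_p\sum_{n\ge1}\frac{f(p)^n-f_0(p)^n}{np^n}\,\delta_{n\log p},
\]
noting that $\varrho_\gamma(v)=e^{i\tau v}\varrho(v/q)/q$. We then convolve with $\sum_nf_0(n)n^{-1}\delta_{\log n}$, whose total variation is $O^*(q)$. For every $N$, we obtain
\[
e^{-(1+i\tau)v}\sum_{n\le e^v}f(n)=b(v)+\frac1q\int_0^\infty b(r)\varrho\Big(\frac{v-r}q\Big)dr+O^*(q^{-N}).
\]
The function $\varrho$ and its derivatives decay rapidly. So Taylor's formula at $v/q$ and \eqref{moments} show that, for $q\le v\le q^2$, the right side equals
\[
\frac\kappa{q^2}(\varrho'+\alpha\varrho)(v/q)+O^*\big(q^{-3}(v/q)^{-A}\big).
\]
Since $|\kappa|\asymp1/\tau$, \eqref{model-claim} shows that this is $O_A(q^{A-2}v^{-A})$ once $Q$ is large enough.

For $v>q^2$ we use Rankin's trick. We have $|f(p)|\le p^{-\alpha/q}+1_{p\le Q^{2u}}$ and $\alpha\ge2/u$, so $\sum_n|f(n)|n^{-1+1/(qu)}=O^*(q^{O(1)})$. Hence
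\[
e^{-v}\sum_{n\le e^v}|f(n)|=O^*\big(q^{O(1)}e^{-\sqrt v/u}\big),
\]
which is again at most $q^{A-2}v^{-A}$ for large $Q$. This proves \eqref{small} with $C=C(A)$, and Theorem \ref{sharp} follows.\qed

\end{document}
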